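# A short proof of the finite basis criterion for power semirings of nilpotent semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Yin and Wang proved that the full power semiring of a nontrivial finite nilpotent semigroup is finitely based exactly when the relational structure of its nonzero products has finite duality. We give a short, self-contained proof, including the finite countermodels. Each countermodel is the syntactic semiring of one explicitly defined finite language, and its verification involves no analysis of derivations.

## 1. Introduction

An *ai-semiring* is an algebra $(A,+,\cdot)$ in which $+$ is a semilattice operation and $\cdot$ is associative and distributes over $+$ on both sides. The *full power semiring* $\mathcal P(S)$ of a semigroup $S$ consists of all subsets of $S$, including $\varnothing$, under union and elementwise product. The signature has no constants.

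Throughout, $S\ne\{0\}$ is a finite nilpotent semigroup, and $d\ge2$ is least with $S^d=\{0\}$. Put

$$\mathbf N(S)=(S\setminus\{0\};R_1,\dots,R_{d-1}),\qquad R_j=\{(a_1,\dots,a_j):a_1\cdots a_j\ne0\}.$$

This structure has *finite duality* if there are finitely many finite structures $O_i$ such that, for every finite structure $H$ of the same signature, $H\nrightarrow\mathbf N(S)$ if and only if $O_i\to H$ for some $i$. Arrows denote the existence of homomorphisms.

**Theorem** (Wang, Yin and Wang [5, Theorem 1.1]). *The semiring $\mathcal P(S)$ is finitely based if and only if $\mathbf N(S)$ has finite duality. If finite duality fails, then for every $k\ge1$ there is a finite ai-semiring that satisfies all identities of $\mathcal P(S)$ in at most $k$ variables but fails another identity of $\mathcal P(S)$.*

### Previous work

The theorem settles the nilpotent case of the finite basis problem for power semirings [2, Problem 7.2]. The case of finite groups was settled by Shao and Gao [4]. To my knowledge, [5] contains the only previous proof of the theorem.

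For the countermodels, that proof defines a closure operator on the subsets of a truncated free semigroup by iterating the $k$-variable identities in all contexts. One induction on derivations shows that the closed sets form a semiring. A second establishes an invariant of the derived words. The invariant is then used to exclude a first step producing a word of length at least $d$ [5, Lemmas 2.2, 3.4 and 3.5]. For the finite basis, it uses a normal form for long words and a library of identities for short words [5, §3.1].

### What is new

The main change is that we do not generate a closed set. We write one down: the language of all words of length less than $d$ that lie below a fixed term in $\mathcal P(S)$. Applying an identity of $\mathcal P(S)$ obviously keeps us below that term, so only the length has to be checked. This removes the auxiliary semigroup, the closure operator, the invariant and both inductions.

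In the other direction, a single chain of three inequalities bounds the number of variables needed. No normal form or library is required.

The proof also sharpens a bound. Let $b$ be the obstruction size defined in §2. If the identities in at most $k$ variables form a basis, we obtain $b\le(d-1)k$, in place of $b\le(d-1)(k+2)$ in [5, Theorem 4.1].

### Credits

From [5] we keep the translation between terms and structures, the separating identity, and the idea of selecting longest words. Lemma 1(a) is a standard observation [6, Proposition 1.5]. Syntactic semirings are due to Polák [3], and have been applied to other finite basis questions in [7]. The last paragraph of the proof of Proposition 4 is Birkhoff's argument [1]. Everything we use is proved below.

## 2. Terms and obstructions

We work modulo the finitely many ai-semiring axioms. A *term* is then a finite nonempty set of nonempty words, with union as sum and elementwise concatenation as product. Let $c(P)$ be the set of variables of a term $P$.

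An identity is *valid* if it holds in $\mathcal P(S)$. We write $P\preceq Q$ for the identity $P+Q\approx Q$, and $P\le Q$ for the assertion that this identity is valid. Thus $P\le Q$ means that the value of $P$ is contained in the value of $Q$ under every assignment of subsets of $S$. The relation $\le$ is transitive and is preserved by substitution and multiplication.

A word is *long* if its length is at least $d$. A term is *short* if it contains no long word. A term is *unsatisfiable* if every assignment of elements of $S$ to the variables sends at least one of its words to $0$. In particular, every term containing a long word is unsatisfiable. Put

$$Q|_P=\{q\in Q:c(q)\subseteq c(P)\}.$$

**Lemma 1.** *Let $P,Q$ be terms.*

*(a) If $P\le Q$, then $Q|_P$ is nonempty and $P\le Q|_P$.*

*(b) If $P\le Q$ and $P$ is unsatisfiable, then $Q$ is unsatisfiable.*

*(c) If $Q$ is unsatisfiable and $w$ is a long word with $c(Q)\subseteq c(w)$, then $w\le Q$.*

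*Proof.* (a) Assign $\varnothing$ to the variables outside $c(P)$. This leaves the value of $P$ unchanged and gives every word of $Q\setminus Q|_P$ the value $\varnothing$. Since $P$ can take a nonempty value, $Q|_P$ is nonempty.

(b) Assign singletons to the variables.

(c) If some variable of $w$ has value $\varnothing$, so does $w$. Otherwise $w$ has value $\{0\}$, and choosing one element from the value of each variable of $w$ shows that the value of $Q$ contains $0$. ∎

Let $b\ge0$ be the least integer such that every unsatisfiable short term has an unsatisfiable subset with at most $b$ variables. Put $b=\infty$ if there is no such integer.

**Lemma 2.** *$\mathbf N(S)$ has finite duality if and only if $b<\infty$.*

*Proof.* Read the vertices of a finite structure $H$ as variables and its tuples as words. This gives a set $Q_H$ of words of length less than $d$, and every short term arises in this way. An assignment making all these words nonzero gives their variables nonzero values, and any remaining vertices can be sent to a nonzero element. Hence $H\nrightarrow\mathbf N(S)$ exactly when $Q_H$ is an unsatisfiable term.

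So $b$ is the least bound such that every finite $H\nrightarrow\mathbf N(S)$ has a substructure $H'\nrightarrow\mathbf N(S)$ with at most $b$ vertices. Given a finite family of obstructions $O_i$, we can take for $H'$ the image of some $O_i$, so $b<\infty$. Conversely, if $b<\infty$, take as obstructions the structures on at most $b$ vertices that do not map to $\mathbf N(S)$. There are finitely many up to isomorphism. ∎

## 3. The countermodel

**Proposition 3.** *If $k\ge1$ and $b>(d-1)k$, then some finite ai-semiring $B$ satisfies every valid identity in at most $k$ variables but fails another valid identity.*

*Proof.* Choose an unsatisfiable short term $Q$ that has no unsatisfiable subset with at most $(d-1)k$ variables. Let $V=c(Q)$, let $T$ be the ai-semiring of all terms over $V$, and put

$$L=\{p\in V^+:\ |p|<d\ \text{ and }\ p\le Q\}.$$

Thus, for $P\in T$,

$$P\subseteq L\iff P\text{ is short and }P\le Q.\tag{1}$$

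Define $P\sim P'$ to mean that, for all possibly empty words $u,v$ over $V$,

$$uPv\subseteq L\iff uP'v\subseteq L.$$

This is a congruence on $T$. Indeed, $u(P+R)v$ is the union of $uPv$ and $uRv$, while $u(PR)v$ is the union of the sets $uP(rv)$ for $r\in R$, and symmetrically for $RP$. It has finitely many classes, because $uPv\subseteq L$ forces $|uv|<d$. Let $B=T/{\sim}$, the syntactic semiring of $L$.

*$B$ fails a valid identity.* Take a long word $w$ with $c(w)=V$. The identity $w+Q\approx Q$ is valid by Lemma 1(c). But $Q\subseteq L$ and $w\notin L$, so $w+Q\not\sim Q$. Hence the identity fails in $B$ when each variable is assigned its own class.

*$B$ satisfies each valid identity $s\approx t$ in at most $k$ variables.* Let $\varphi$ substitute members of $T$ for the variables, and suppose that $u\varphi(s)v\subseteq L$. By symmetry, it suffices to prove that $u\varphi(t)v\subseteq L$. We have

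$$u\varphi(t)v\le u\varphi(s)v\le Q,$$

so by (1) we need only show that $u\varphi(t)v$ is short.

Suppose it is not. For each variable $x$, let $\psi(x)$ be a longest word in $\varphi(x)$. Then $u\psi(t)v$ still contains a long word, so it is unsatisfiable. Put $P=u\psi(s)v$. Since $P\subseteq u\varphi(s)v\subseteq L$, the term $P$ is short and $P\le Q$. The validity of $s\approx t$ and Lemma 1(a) give

$$u\psi(t)v\le P\le Q|_P .$$

By Lemma 1(b), $Q|_P$ is unsatisfiable.

Now choose at most $k$ words of $s$ that together contain all variables of $s$. The corresponding words of $P$ together contain all variables of $P$, and each has length at most $d-1$. Hence $Q|_P$ has at most $(d-1)k$ variables, contrary to the choice of $Q$. ∎

## 4. The finite basis

**Proposition 4.** *If $b<\infty$, then $\mathcal P(S)$ has a finite basis in $n=\max\{b,d+1\}$ variables.*

*Proof.* Call an identity *derivable* if it follows from the valid identities in at most $n$ variables. We first show that every valid identity is derivable.

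An identity $s\approx t$ is equivalent to the inequalities $w\preceq t$ for $w\in s$ and $w\preceq s$ for $w\in t$. So it suffices to derive each valid $w\preceq Q$ with $w$ a word. By Lemma 1(a), we may assume that $c(Q)\subseteq c(w)$. If $|w|\le d$, the inequality has at most $d$ variables and we are done. So let $|w|>d$. Then $Q$ is unsatisfiable by Lemma 1(b).

There is a long word $u$ with $c(u)\subseteq c(w)$ such that $u\preceq Q$ is derivable. If $Q$ contains a long word, take that word. Otherwise $Q$ has an unsatisfiable subset $Q_0$ with at most $b$ variables. Any long $u$ with $c(u)=c(Q_0)$ then works, since $u\le Q_0$ by Lemma 1(c).

Again by Lemma 1(c), the following inequalities in $d+1$ variables are valid:

$$x_0x_1\cdots x_d\preceq x_0x_1\cdots x_d\,x_i\qquad(0\le i\le d),\tag{2}$$

$$x_0x_1\cdots x_d\preceq x_1\cdots x_d.\tag{3}$$

Since $d+1\ge3$, a word of length greater than $d$ can be cut into $d+1$ nonempty factors, one of which is any prescribed letter of the word. So (2) lets us append that letter. Appending the letters of $u$ to $w$ one at a time derives $w\preceq wu$. Cutting $u$ into $d$ nonempty factors shows that $wu\preceq u$ is an instance of (3). We have therefore derived

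$$w\preceq wu\preceq u\preceq Q.$$

It remains to extract a finite basis. The finite algebra $\mathcal P(S)$ has finitely many $n$-ary term functions. For each such function $f$, choose a term $t_f$ in $x_1,\dots,x_n$ representing it, and let $\pi_i$ be the $i$th projection. The finitely many valid identities

$$x_i\approx t_{\pi_i},\qquad t_f+t_g\approx t_{f+g},\qquad t_f\,t_g\approx t_{f\cdot g}$$

reduce every term in $x_1,\dots,x_n$ to the representative of its function. Hence they imply all valid identities in at most $n$ variables, and so form a basis. ∎

**Proof of the Theorem.** If $\mathbf N(S)$ has finite duality, then $b<\infty$ by Lemma 2, and Proposition 4 gives a finite basis. Otherwise $b=\infty$, and Proposition 3 gives the required finite ai-semiring for every $k$. A finite basis would involve at most $k$ variables for some $k$, so none exists. ∎

## 5. An illustration

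Take $S=\{e,f,g,0\}$ with $ef=fe=g$ as the only nonzero products, so that $d=3$ (see [5, Example 4.5]). For odd $m>2k$, let

$$Q=x_1x_2+x_2x_3+\cdots+x_mx_1.$$

This term is unsatisfiable because an odd cycle has no proper $2$-colouring. Every subset that omits a variable is satisfiable. By Lemma 1(a) and commutativity, $L$ consists of the edges of the cycle, read in both directions.

The countermodel $B$ has $2m+2$ elements: the classes of the $x_i$, the classes of the sums $x_{i-1}+x_{i+1}$ (indices modulo $m$), the class of all nonempty subsets of $L$, and one class containing every other term. It satisfies all identities of $\mathcal P(S)$ in at most $k$ variables and fails $x_1\cdots x_m\preceq Q$.
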